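\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak g}}
\def\BC{{\mathbb C}}
\def\BF{{\mathbb F}}
\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\CB{{\mathcal B}}
\def\CF{{\mathcal F}}
\def\CH{{\mathcal H}}
\def\CO{{\mathcal O}}
\def\dT{{\dot T}}
\def\Bi{{\boldsymbol i}}
\def\Bj{{\boldsymbol j}}
\def\Bn{{\boldsymbol n}}
\def\Bo{{\boldsymbol 0}}
\def\Br{{\rm Br}}
\def\id{{\rm id}}
\def\wt{\mathop{\rm wt}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\pd{\mathop{\rm pd}\nolimits}

\begin{document}
\title[Soibelman modules and PBW-bases for arbitrary words]
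{Soibelman modules and PBW-bases\\ for arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 20G42, 20F36}

\begin{abstract}
Soibelman attached a module over the quantized coordinate algebra to each reduced word. By theorems of Kuniba, Okado, Yamada and of Tanisaki, the intertwiners between these modules are transition matrices of PBW-bases. We remove the assumption that the words are reduced, for every symmetrizable Kac-Moody algebra. The module of any word is identified with a subalgebra of the bosonic extension, and the action is given by a closed formula. Two such modules are isometrically isomorphic if and only if the words define the same positive braid. In that case there is exactly one multiplicative isomorphism, and it is the PBW transition matrix. Some condition on the isomorphism is necessary: in finite type the fourth tensor power of the module of the longest element is free.
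\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $\Gg$ be a symmetrizable Kac-Moody algebra whose simple roots are indexed by $I$. Let $U$ be its quantized enveloping algebra and $\BC_q[G]$ its quantized coordinate algebra, both taken over $\BF=\BQ(q)$. The Fock module of Vaksman and Soibelman \cite{VS} gives for each $i\in I$ a $\BC_q[G]$-module $\CF_i$ with an orthogonal basis $\{p_i(n)\}_{n\geqq0}$. Hence every word $\Bi=(i_1,\dots,i_m)$ in $I$ defines a module with an orthogonal basis
\[
\CF_\Bi=\CF_{i_1}\otimes\cdots\otimes\CF_{i_m},\qquad
p_\Bi(\Bn)=p_{i_1}(n_1)\otimes\cdots\otimes p_{i_m}(n_m).
\]

These modules are well understood for reduced words. In finite type Soibelman \cite{S} proved that they are irreducible and are classified by the Weyl group element of the word. Kuniba, Okado and Yamada \cite{KOY} found that, for two reduced words of the longest element $w_0$, the intertwiner is the transition matrix between two PBW-bases of the positive part $U^+$. They conjectured that certain elements of a localization of $\BC_q[G]$ act as multiplication by the generators of $U^+$. Tanisaki \cite{T} proved the conjecture, and extended the theorem to all reduced words and to the Kac-Moody case. For $w_0$ another proof is due to Saito \cite{Sa}, and Oya \cite{O} described the action of the subalgebra $\BC_q[G/N^-]$.

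This paper treats arbitrary words. Write $\Bi\sim\Bj$ if $\Bi$ and $\Bj$ are related by braid moves, that is, define the same positive braid. Then $\CF_\Bi\cong\CF_\Bj$, by the reduced case applied to each move. The rest of the theory does not carry over in this way. For a non-reduced word the module is reducible, and the root vectors do not all lie in $U^+$.

In place of $U^+$ we use its bosonic extension $\CB$. This algebra goes back to Hernandez and Leclerc \cite{HL}. Its subalgebras $\CB(\Bi)$, which depend only on the positive braid, and their PBW-bases $\{z_\Bi(\Bn)\}$ were introduced by Oh and Park \cite{OP} in finite type and by Kashiwara, Kim, Oh and Park \cite{K1,K2} in general. We construct a homomorphism $\nabla:\CB\to\CB\otimes U$. We then show that under the identification
\[
\CF_\Bi\cong\CB(\Bi)\qquad(p_\Bi(\Bn)\leftrightarrow z_\Bi(\Bn))
\]
every $\varphi\in\BC_q[G]$ acts by
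\begin{equation}\label{eq:intro}
\varphi\cdot x=(\id\otimes\varphi)(\nabla(x)B_\Bi),
\end{equation}
where $B_\Bi$ is an explicit operator depending only on the braid (Theorem \ref{thm:action}). In particular $\BC_q[G/N^-]$ acts by left multiplications up to powers of $q$. This extends the conjecture of \cite{KOY} to all words. Conversely, the resulting product on $\CF_\Bi$ can be recovered from the action of $\BC_q[G/N^-]$ on the initial segments of the tensor product (Proposition \ref{prop:product}).

Our main result, Theorem \ref{thm:main}, says that for any two words the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Bi\sim\Bj$.
\item[(b)] The modules $\CF_\Bi$ and $\CF_\Bj$ are isometrically isomorphic.
\item[(c)] The matrix of some homomorphism $\CF_\Bi\to\CF_\Bj$ has a non-zero row with only finitely many non-zero entries.
\item[(d)] There is a multiplicative isomorphism of modules $\CF_\Bi\to\CF_\Bj$.
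\end{itemize}
Moreover, the isomorphism in (d) is unique, and its matrix is the PBW transition matrix. If the roots of the word are pairwise distinct, for example for a concatenation of two reduced words, a normalization of one row already makes the intertwiner unique (Corollary \ref{cor:distinct}). The reduced case of this is \cite[Theorem 7.4]{T}.

One would like to omit the words ``isometrically'' and ``multiplicative'', as one can for reduced words. We show that this is impossible. In every type $\CF_i^{\otimes4}\cong\CF_i^{\otimes5}$, and in finite type $\CF_{w_0}^{\otimes m}$ is a free $\BC_q[G]$-module of infinite rank for all $m\geqq4$ (Theorem \ref{thm:free}).

The starting point of the proof is the formula of Kirillov and Reshetikhin \cite{KR} and of Levendorskii and Soibelman \cite{LS} for the coproduct of a braid operator, which is also basic in \cite{T}. We lift it from $U\otimes U$ to $\CB\otimes U$, and this gives \eqref{eq:intro}. To recover a positive braid we determine its possible first letters, as in Krammer's work \cite{Kr}.

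\subsection{}
Tensor products are over $\BF$. For weight vectors $x,y$ of an algebra graded by the root lattice we write
\[
[x,y]_q=xy-q^{(\wt x,\wt y)}yx .
\]
We use the symmetric $q$-integers $[n]_q$, and set $\exp_q(x)=\sum_{n\geqq0}q^{n(n-1)/2}x^n/[n]_q!$. Divided powers of generators with index $i$ are taken with respect to $q_i$.

\section{Quantized enveloping algebras}
\subsection{}
We fix a weight lattice $P$ which contains fundamental weights and for which the simple roots $\alpha_i$ are linearly independent. Let $P^-$ be the set of antidominant weights and $(a_{ij})$ the Cartan matrix. The invariant form is chosen so that $(\alpha_i,\alpha_i)\in2\BZ_{>0}$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$.

Our conventions are those of \cite{L,T}. The algebra $U$ is generated by $e_i,f_i$ and the group algebra $U^0$ of $\Hom(P,\BZ)$. For $\gamma$ in the root lattice, $k_\gamma\in U^0$ acts on vectors of weight $\mu$ by $q^{(\gamma,\mu)}$, and $k_i=k_{\alpha_i}$. We have
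\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i .
\]

Filter $U$ by $\deg e_i=\deg f_i=1$ and $\deg U^0=0$. A tensor product of copies of $U^+$ is a domain, being a deformation of an enveloping algebra. Hence the associated graded algebra $(U^-\otimes U^+)\rtimes U^0$ is a domain. So the degree is additive, and every unit of $U$ is a scalar multiple of a group-like element of $U^0$.

For $\lambda\in P^-$ let $V(\lambda)$ be the integrable irreducible module with lowest weight vector $v_\lambda$. The direct sums of these modules form a category $\CO$ closed under tensor products. The algebra $\BC_q[G]$ is spanned by the matrix coefficients $\Phi_{v^*\otimes v}(u)=\langle v^*,uv\rangle$, where $v\in V(\lambda)$ and $v^*$ lies in the restricted dual. The action of $U$ on $\CO$ is faithful. We regard $U$ as a subalgebra of the algebra of natural operators on $\CO$. Such an operator is determined by its pairing with $\BC_q[G]$.

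\subsection{}
Let $\Br$ be the braid group, with generators $t_i$. It acts on the modules in $\CO$ by Lusztig's operators $\dT_i=T''_{i,1}$, and we write $\dT_g$ for the action of $g\in\Br$. For a word $\Bi$ we set
\[
t_\Bi=t_{i_1}\cdots t_{i_m},\qquad \dT_\Bi=\dT_{t_\Bi},\qquad w_\Bi=s_{i_1}\cdots s_{i_m}.
\]
Conjugation by $\dT_i$ is an automorphism $u\mapsto\dT_i(u)$ of $U$. It acts on $U^0$ by $s_i$, and for $j\ne i$ we have
\begin{align*}
\dT_i(e_i)&=-f_ik_i,&\dT_i(e_j)&=\sum_{r+s=-a_{ij}}(-q_i)^{-s}e_i^{(r)}e_je_i^{(s)},\\
\dT_i(f_i)&=-k_i^{-1}e_i,&\dT_i(f_j)&=\sum_{r+s=-a_{ij}}(-q_i)^{r}f_i^{(r)}f_jf_i^{(s)}.
\end{align*}
On a tensor product, by \cite{KR}, \cite{LS}, \cite[5.3.4]{L},
\begin{equation}\label{eq:DT}
\Delta(\dT_i)=\exp_{q_i}\bigl((q_i-q_i^{-1})k_i^{-1}e_i\otimes f_ik_i\bigr)(\dT_i\otimes\dT_i).
\end{equation}

Let $\omega$ and $D$ be the automorphisms of $U$ which invert the group-like elements of $U^0$ and satisfy
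\[
\omega(e_i)=-q_if_i,\quad\omega(f_i)=-q_i^{-1}e_i,\quad
D(e_i)=-f_ik_i,\quad D(f_i)=-k_i^{-1}e_i
\]
for all $i$. A check on the generators shows that both commute with every $\dT_i$. For $p\in\BZ$ set $\omega_p=D^{p+1}\omega$ and $u_{i,p}=\omega_p(e_i)$. Then $\dT_i(u_{i,p})=u_{i,p+1}$, and
\[
u_{i,-1}=-q_if_i,\qquad u_{i,0}=q_ik_i^{-1}e_i,\qquad u_{i,1}=-q_ik_if_ik_i .
\]
Up to a scalar, $u_{i,p}$ is $e_ik_i^{-p-1}$ for even $p$ and $f_ik_i^{p+1}$ for odd $p$. So no two of these elements are proportional. We also have
\begin{gather}
\label{eq:Du}
\Delta(u_{i,p})=u_{i,p}\otimes k_i^{-1}+1\otimes u_{i,p}\qquad(p=-1,0),\\
\label{eq:uu}
[u_{i,-1},u_{j,0}]_q=\delta_{ij}\frac{1-k_i^{-2}}{q_i-q_i^{-1}}.
\end{gather}

\subsection{}\label{ss:plus}
We collect some facts from \cite{L}. The skew derivations $r_i$ and ${}_ir$ of $U^+$ satisfy
\begin{equation}\label{eq:ri}
xf_i-f_ix=\frac{r_i(x)k_i-k_i^{-1}\,{}_ir(x)}{q_i-q_i^{-1}}.
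\end{equation}
The algebra $\Ker{}_ir=U^+\cap\dT_i^{-1}(U^+)$ is generated by the elements $y_0=e_j$, $y_{n+1}=[y_n,e_i]_q$ for $j\ne i$. It is mapped by $\dT_i$ onto $\Ker r_i$, isometrically for Lusztig's form $(\;,\;)$ (see \cite[38.1, 38.2.1]{L}). The multiplication maps
\begin{equation}\label{eq:dec}
\BF[e_i]\otimes\Ker{}_ir\to U^+,\qquad \Ker r_i\otimes\BF[e_i]\to U^+
\end{equation}
are isometric isomorphisms, and $(e_i^{(n)},e_i^{(n)})=\prod_{s=1}^n(1-q_i^{-2s})^{-1}$.

These three isomorphisms restrict to isomorphisms of the divided power $\BZ[q^{\pm1}]$-forms. For $\dT_i$ see \cite[41.1.2]{L}. For \eqref{eq:dec} note that ${}_ir$ and $r_i$ preserve the integral form, and that their powers extract the components one by one from the top.

The canonical basis is a basis of the integral form, and its Gram matrix is the identity modulo $q^{-1}\BZ[[q^{-1}]]$ (see \cite[14.2.3]{L}). The latter property also holds for the dual canonical basis. Let $\iota$ be the ring anti-involution of $U^+$ with $\iota(q)=q^{-1}$ and $\iota(e_i)=-q_i^{-1}e_i$. The bar-invariance of the canonical basis and \cite[1.2.11]{L} give
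\begin{equation}\label{eq:bar}
\iota(x)=q^{(\wt x,\wt x)/2}x
\end{equation}
for every element $x$ of the dual canonical basis.

\section{Bosonic extensions}
\subsection{}
Let $\CB$ be the $\BF$-algebra with generators $z_{i,p}$ $(i\in I,\ p\in\BZ)$ of weight $(-1)^p\alpha_i$. The relations are the quantum Serre relations for each fixed $p$, and
\begin{equation}\label{eq:boson}
[z_{i,p},z_{j,p'}]_q=\frac{\delta_{ij}\delta_{p',p+1}}{q_i-q_i^{-1}}\qquad(p<p').
\end{equation}
Let $\xi_p:U^+\to\CB$ be the homomorphism $e_i\mapsto z_{i,p}$, with image $\CB[p]$. We write $\CB_{<0}$, $\CB_{\geqq0}$ and so on for the subalgebras generated by the $\CB[p]$ with $p$ in the indicated range. We use the following two results.

\begin{proposition}[{\cite[Corollary 5.4]{K1}, \cite[Section 3]{K2}}]\label{prop:K}
\begin{itemize}
\item[(i)] The map $\Xi((x_p)_p)=\cdots\xi_{p+1}(x_{p+1})\xi_p(x_p)\cdots$ is a linear isomorphism from the restricted tensor product $\bigotimes_{p\in\BZ}U^+$ onto $\CB$.
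\item[(ii)] The group $\Br$ acts on $\CB$ by automorphisms $T_i$ with $T_i(z_{i,p})=z_{i,p+1}$ and
\[
T_i(z_{j,p})=\sum_{r+s=-a_{ij}}(-q_i)^{-s}z_{i,p}^{(r)}z_{j,p}z_{i,p}^{(s)}\qquad(j\ne i).
\]
\end{itemize}
\end{proposition}

The parameter in \cite{K1,K2} is our $q^{-1}$, and the generators used there are $q_i^{-1/2}(q_i-q_i^{-1})z_{i,p}$. We define $T_g$ and $T_\Bi$ as before.

The shift $z_{i,p}\mapsto z_{i,p+1}$ commutes with all $T_i$. So does the ring anti-involution $\iota$ of $\CB$ given by $q\mapsto q^{-1}$, $z_{i,p}\mapsto-q_i^{-1}z_{i,p}$. Applying $\iota$, we see that (i) also holds for products in increasing order.

Filter $\CB$ by $\deg z_{i,p}=1$. By (i) the associated graded algebra is a tensor product of copies of $U^+$, twisted by a bicharacter. Hence it is a domain, and so is $\CB$.

\begin{lemma}\label{lem:compat}
We have $T_i\xi_p(y)=\xi_p(\dT_i(y))$ for $y\in\Ker{}_ir$.
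\end{lemma}
\begin{proof}
For a weight vector $x\in U^+$, relation \eqref{eq:boson} gives
\[
[\xi_p(x),z_{i,p+1}]_q=(q_i-q_i^{-1})^{-1}\xi_p(k_i^{-1}\,{}_ir(x)k_i).
\]
If $r_i(x)=0$, this equals $\xi_p([x,\dT_i(e_i)]_q)$ by \eqref{eq:ri}. Taking $x=\dT_i(y_n)$, we obtain the assertion for the generators $y_n$ by induction on $n$.
\end{proof}

In particular $T_i^{-1}(z_{j,p})\in\CB[p]$ for $j\ne i$. Thus $T_i\CB_{\geqq0}\subset\CB_{\geqq0}$ and $\CB_{<0}\subset T_i\CB_{<0}$.

Through $\Xi$ we give $\CB$ the tensor product of Lusztig's forms. Let $\Lambda\subset\CB$ be the image of the tensor product of the integral forms. Define a linear map $\rho:\CB\to U$ by
\[
\rho\,\Xi((x_p)_p)=\cdots\omega_{p+1}(x_{p+1})\omega_p(x_p)\cdots .
\]
Its restriction to each $\CB[p]$ is an injective algebra homomorphism.

\begin{lemma}\label{lem:rho}
Each $T_i$ is an isometry, $T_i\Lambda=\Lambda$, and $\rho T_i=\dT_i\rho$.
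\end{lemma}
\begin{proof}
Let $x_p=e_i^{(n_p)}y_p$ with $y_p\in\Ker{}_ir$. By Lemma \ref{lem:compat},
\[
T_i\,\Xi((x_p)_p)=\Xi\bigl((\dT_i(y_p)e_i^{(n_{p-1})})_p\bigr).
\]
The first two assertions now follow from Section \ref{ss:plus}. The third follows from $\omega_p\dT_i=\dT_i\omega_p$ and $\dT_i(u_{i,p})=u_{i,p+1}$.
\end{proof}

\subsection{}
For a word $\Bi$ of length $m$ and $\Bn\in(\BZ_{\geqq0})^m$ set
\begin{gather*}
\CB(\Bi)=\CB_{\geqq0}\cap T_\Bi\CB_{<0},\qquad
z_{\Bi,r}=T_{i_1}\cdots T_{i_{r-1}}(z_{i_r,0}),\\
z_\Bi(\Bn)=\Bigl(\prod_r\kappa_{i_r}(n_r)\Bigr)z_{\Bi,1}^{n_1}\cdots z_{\Bi,m}^{n_m},\qquad
\kappa_i(n)=q_i^{n(n-1)/2}(q_i-q_i^{-1})^n .
\end{gather*}
The weight of $z_{\Bi,r}$ is the root $\beta_{\Bi,r}=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$. If $\Bi$ is reduced, Lemma \ref{lem:compat} shows that $z_{\Bi,r}$ is the image under $\xi_0$ of the usual root vector $\dT_{i_1}\cdots\dT_{i_{r-1}}(e_{i_r})$.

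The next statement is due to \cite{OP,K2}. We include a proof to fix the normalization.

\begin{proposition}\label{prop:PBW}
The $z_\Bi(\Bn)$ form a basis of $\CB(\Bi)$, and
\[
(\iota z_\Bi(\Bn),\iota z_\Bi(\Bn'))=\delta_{\Bn\Bn'}\prod_{r=1}^m\prod_{s=1}^{n_r}(1-q_{i_r}^{-2s}).
\]
\end{proposition}
\begin{proof}
The algebra $T_i\CB_{<0}$ is generated by $\CB_{<0}$ and $z_{i,0}$. So it is the free left $\CB_{<0}$-module on the powers of $z_{i,0}$. By induction, $T_\Bi\CB_{<0}$ is the free left $\CB_{<0}$-module on the $z_\Bi(\Bn)$. These lie in $\CB_{\geqq0}$, and $\CB\cong\CB_{<0}\otimes\CB_{\geqq0}$. This proves the first assertion.

Write $\Bi=(i,\Bi')$. Since $\iota(\kappa_i(n)e_i^n)=\prod_{s=1}^n(1-q_i^{-2s})\,e_i^{(n)}$, we have
\[
T_i^{-1}\iota z_\Bi(\Bn)=\prod_{s=1}^{n_1}(1-q_i^{-2s})\cdot\bigl(\iota z_{\Bi'}(n_2,\dots,n_m)\bigr)z_{i,-1}^{(n_1)}.
\]
The second assertion follows by induction from Lemma \ref{lem:rho}.
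\end{proof}

\subsection{}
Call $i$ an \emph{initial letter} of $\Bi$ if $\Bi\sim(i,\Bi')$ for some $\Bi'$. In finite type the following lemma is close to the faithfulness theorem of \cite{K3}.

\begin{lemma}\label{lem:initial}
The letter $i$ is an initial letter of $\Bi$ if and only if $z_{i,0}\in T_\Bi\CB_{<0}$. Consequently $T_\Bi\CB_{<0}=T_\Bj\CB_{<0}$ implies $\Bi\sim\Bj$.
\end{lemma}
\begin{proof}
If $\Bi\sim(i,\Bi')$, then $z_{i,0}\in T_i\CB_{<0}\subset T_\Bi\CB_{<0}$. We prove the converse by induction on the length. Let $z_{i,0}\in T_\Bi\CB_{<0}$. Then $\Bi$ is not empty, and we may assume that its first letter is $j\ne i$. Let $(j_1,j_2,\dots)=(j,i,j,\dots)$, and let $m_{ij}\leqq\infty$ be the order of $s_is_j$.

Suppose that $\Bi\sim(j_1,\dots,j_r,\Bi')$ with $1\leqq r<m_{ij}$. The word $(j_1,\dots,j_{r+1})$ is reduced. So $T_{j_1}\cdots T_{j_r}(z_{j_{r+1},0})$ is a polynomial in $z_{i,0}$ and $z_{j,0}$, and lies in $T_\Bi\CB_{<0}$. Hence $z_{j_{r+1},0}\in T_{\Bi'}\CB_{<0}$, and by induction $j_{r+1}$ is an initial letter of $\Bi'$. Thus we can increase $r$. Since $r$ is bounded by the length of $\Bi$, we reach $r=m_{ij}<\infty$. A braid move then makes $i$ the first letter.

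The last assertion follows by removing common initial letters one at a time.
\end{proof}

The next proof adapts the triangularity argument for global bases in \cite{K1,K2}. It uses only the canonical basis of $U^+$.

\begin{lemma}\label{lem:degree}
For $g\in\Br$, the elements $T_g(z_{j,p})\in\CB$ and $\dT_g(u_{j,p})\in U$ have the same degree.
\end{lemma}
\begin{proof}
Let $Z$ run through the images under $\Xi$ of the tensor products of dual canonical basis elements. This basis is compatible with the filtration. It spans the lattice dual to $\Lambda$, and its Gram matrix is the identity modulo $q^{-1}\BZ[[q^{-1}]]$. By \eqref{eq:bar} and \eqref{eq:boson},
\begin{equation}\label{eq:barZ}
\iota(Z)=q^{(\wt Z,\wt Z)/2}Z+(\text{terms of lower degree}).
\end{equation}
The element $(1-q_j^{-2})z_{j,p}$ belongs to this basis. Let $x=\sum_Za_ZZ$ be its image under $T_g$. By Lemma \ref{lem:rho} we have $a_Z\in\BZ[q^{\pm1}]$ and $(x,x)=1-q_j^{-2}$. Comparing the highest powers of $q$, we find that all $a_Z$ lie in $\BZ[q^{-1}]$ and that exactly one has a non-zero constant term.

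We also have $\iota(x)=q^{(\wt x,\wt x)/2}x$, since $\iota$ commutes with $T_g$. By \eqref{eq:barZ}, the $a_Z$ with $\deg Z=\deg x$ are invariant under $q\mapsto q^{-1}$. They are therefore constants, and exactly one of them is non-zero.

The map $\rho$ does not raise degrees. Moreover $\deg\rho(Z)=\deg Z$, because each $\omega_p$ preserves the degree and the degree on $U$ is additive. Hence $\deg\rho(x)=\deg x$, and Lemma \ref{lem:rho} completes the proof.
\end{proof}

\section{The coproduct formula}
\subsection{}
We first extend the coproduct of the elements $u_{i,-1}$, $u_{i,0}$ to $\CB$.

\begin{lemma}\label{lem:nabla}
There is an algebra homomorphism $\nabla:\CB\to\CB\otimes U$ such that, with $\mu=\wt z_{i,p}$,
\[
\nabla(z_{i,p})=
\begin{cases}
z_{i,p}\otimes k_\mu&(p\leqq-2),\\
z_{i,p}\otimes k_i^{-1}+1\otimes u_{i,p}&(p=-1,0),\\
z_{i,p}\otimes k_{-\mu}&(p\geqq1).
\end{cases}
\]
On $\CB[-1]$ and on $\CB[0]$ we have $(\rho\otimes\id)\nabla=\Delta\rho$.
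\end{lemma}
\begin{proof}
For $p=-1,0$ the Serre relations and the last assertion follow from \eqref{eq:Du}, since $\rho$ is injective on $\CB[p]$. For other $p$ the Serre relations are clear.

In \eqref{eq:boson} the terms containing exactly one factor $u=u_{i,p}$ cancel, because $k_\mu u=q^{(\mu,\wt u)}uk_\mu$. For $(p,p')=(-1,0)$ the remaining terms give $\delta_{ij}(q_i-q_i^{-1})^{-1}\otimes(k_i^{-2}+1-k_i^{-2})$ by \eqref{eq:uu}. In the other cases with a non-zero right side, the two elements of $U^0$ are inverse to each other.
\end{proof}

\subsection{}
Let $\CH=\CB\rtimes\Br$, so that $t_ix=T_i(x)t_i$. For $V\in\CO$ we regard $\CH\otimes V$ as a right $\CH$-module. The algebra $\CB\otimes U$ acts on it from the left. As $f_i$ is locally nilpotent,
\[
\Theta_i=\exp_{q_i}(Y_i),\qquad Y_i=(1-q_i^{-2})z_{i,0}\otimes f_ik_i
\]
defines an automorphism of this module. Formula \eqref{eq:DT} reads
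\begin{equation}\label{eq:DT2}
\Delta(\dT_i)=(\rho\otimes\id)(\Theta_i)\,(\dT_i\otimes\dT_i).
\end{equation}
Set $\nabla(t_i)=\Theta_i(t_i\otimes\dT_i)$. Then $\nabla(t_{i_1})\cdots\nabla(t_{i_m})=B_\Bi(t_\Bi\otimes1)$, where
\begin{gather*}
B_\Bi=\Theta_{\Bi,1}\cdots\Theta_{\Bi,m}(1\otimes\dT_\Bi),\\
\Theta_{\Bi,r}=\exp_{q_{i_r}}\bigl((1-q_{i_r}^{-2})z_{\Bi,r}\otimes\dT_{i_1}\cdots\dT_{i_{r-1}}(f_{i_r}k_{i_r})\bigr).
\end{gather*}
Note that $B_\Bi$ restricts to an automorphism of the right $\CB(\Bi)$-module $\CB(\Bi)\otimes V$.

\begin{proposition}\label{prop:key}
The operators $\nabla(x)$ $(x\in\CB)$ and $\nabla(t_i)$ define a left action of $\CH$ on $\CH\otimes V$ commuting with the right action. In particular $B_\Bi=B_\Bj$ if $\Bi\sim\Bj$.
\end{proposition}
\begin{proof}
We first prove
\begin{equation}\label{eq:key}
\Theta_i\cdot(T_i\otimes\dT_i)(\nabla(x))=\nabla(T_ix)\cdot\Theta_i
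\end{equation}
for $x$ in a generating set of $\CB$.

(1) Let $x=z_{j,p}$ with $p\geqq1$, or with $p\leqq-2$ and $(j,p)\ne(i,-2)$. Set $y=T_ix$. Then $(T_i\otimes\dT_i)(\nabla(x))=\nabla(y)$. In the first case $\nabla(y)=y\otimes k_{-\wt y}$ and $[z_{i,0},y]_q=T_i[z_{i,-1},x]_q=0$. In the second case $\nabla(y)=y\otimes k_{\wt y}$ and $[y,z_{i,0}]_q=0$. In both cases $\nabla(y)$ commutes with $Y_i$.

(2) Let $x=z_{i,0}$. Set $X=z_{i,1}\otimes k_i$ and $X'=1\otimes u_{i,1}$. Then $XY_i-Y_iX=X'$ and $X'Y_i=q_i^{-2}Y_iX'$. Hence
\[
XY_i^n-Y_i^nX=q_i^{1-n}[n]_{q_i}Y_i^{n-1}X'.
\]
This gives $X\Theta_i=\Theta_i(X+X')$, which is \eqref{eq:key}.

(3) Let $x=z_{i,-2}$. Set $X=z_{i,-1}\otimes k_i^{-1}$ and $X'=1\otimes u_{i,-1}$. Then $Y_iX-XY_i=X'$ and $Y_iX'=q_i^{-2}X'Y_i$. As in (2) we get $\Theta_iX=(X+X')\Theta_i$, which is \eqref{eq:key}.

(4) If $x=z_{j,0}$ with $j\ne i$, all first tensor factors in \eqref{eq:key} lie in $\CB[0]$. If $x=z_{i,-1}$, or $x=T_i^{-1}(z_{j,-1})$ with $j\ne i$, they all lie in $T_i\CB[-1]$. By Lemma \ref{lem:rho}, $\rho$ is an injective algebra homomorphism on each of these two subalgebras. So we may apply $\rho\otimes\id$, separating terms by the weight of the first factor. By \eqref{eq:DT2}, equation \eqref{eq:key} becomes $\Delta(\dT_i)\Delta(u)=\Delta(\dT_i(u))\Delta(\dT_i)$ with $u=\rho(x)$, which is true.

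For $j\ne i$ the element $z_{j,-1}=T_i^{-1}(T_iz_{j,-1})$ is a polynomial in $z_{i,-2}$ and $T_i^{-1}(z_{j,-1})$. So the elements above generate $\CB$, and \eqref{eq:key} is proved.

It remains to check the braid relations. If $\Bi$ is reduced, the first tensor factors of $\Theta_{\Bi,1}\cdots\Theta_{\Bi,m}$ lie in $\CB[0]$. By \eqref{eq:DT2}, the image of this product under $\rho\otimes\id$ is $\Delta(\dT_\Bi)(\dT_\Bi\otimes\dT_\Bi)^{-1}$. It therefore depends only on $w_\Bi$.
\end{proof}

\section{Tensor products and basis elements}
\subsection{}
Let $v_0$, $v_1=fv_0$ be the standard basis of the two-dimensional $U_q(\mathfrak{sl}_2)$-module. Its matrix coefficients $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ generate $\BC_q[SL_2]$. The Fock module $\CF$ has a basis $\{p(n)\}_{n\geqq0}$ with
\begin{align*}
ap(n)&=(1-q^{2n})p(n-1),& bp(n)&=q^np(n),\\
cp(n)&=-q^{n+1}p(n),& dp(n)&=p(n+1).
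\end{align*}
Its unitary structure is given by the form $(p(n),p(n'))=\delta_{nn'}\prod_{s=1}^n(1-q^{2s})$. Replacing $q$ by $q_i$ and using the restriction $\BC_q[G]\to\BC_{q_i}[SL_2]$, we obtain $\CF_i$. We give $\CF_\Bi$ the tensor product form.

For $V\in\CO$ define an operator $L_i$ on $\CF_i\otimes V$ by
\[
(\id\otimes v^*)L_i(x\otimes v)=\Phi_{v^*\otimes v}\cdot x .
\]
It is invertible, since $V$ is integrable and $\BC_{q_i}[SL_2]$ has an antipode. The action on $\CF_\Bi$ is given in the same way by $L_{i_1}\cdots L_{i_m}$, where the $r$-th operator acts on the $r$-th factor and on $V$. This also makes sense in the Kac-Moody case (see \cite[Section 8]{T}).

From now on we identify $\CF_\Bi$ with $\CB(\Bi)$ by $p_\Bi(\Bn)=z_\Bi(\Bn)$.

\begin{theorem}\label{thm:action}
For every word $\Bi$ and every $x\in\CB(\Bi)$,
\[
\Phi_{v^*\otimes v}\cdot x=(\id\otimes v^*)\bigl(\nabla(x)B_\Bi(1\otimes v)\bigr).
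\]
In particular the $\BC_q[G]$-module $\CB(\Bi)$ depends only on the positive braid of $\Bi$.
\end{theorem}
\begin{proof}
Suppose first that $\Bi$ has one letter. We may then assume $\Gg=\mathfrak{sl}_2$. Write $z=z_{i,0}$ and $u=u_{i,0}$. By \eqref{eq:Du} and \eqref{eq:DT2}, the injection $z^n\mapsto u^n\dT_i$ turns the right side into the operator $(\id\otimes\Phi_{v^*\otimes v})\Delta$. By coassociativity the right side is therefore an action of $\BC_q[SL_2]$, and it suffices to compare the generators. On the two-dimensional module $\nabla(z^n)B_\Bi$ is the matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}q^{-n}z^n&[n]_qz^{n-1}\\0&q^nz^n\end{pmatrix}
\begin{pmatrix}0&1\\-q&(q-q^{-1})z\end{pmatrix},
\end{equation}
which equals
\[
\begin{pmatrix}-q[n]_qz^{n-1}&q^nz^n\\-q^{n+1}z^n&q^n(q-q^{-1})z^{n+1}\end{pmatrix}.
\]
For $p(n)=\kappa_i(n)z^n$ this is the action on $\CF$.

In general let $x$ correspond to $x_1\otimes\cdots\otimes x_m$ with $x_r\in\BF[z_{i_r,0}]$. Then $xt_\Bi=(x_1t_{i_1})\cdots(x_mt_{i_m})$ in $\CH$. By Proposition \ref{prop:key},
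\[
\bigl(\nabla(x)B_\Bi(1\otimes v)\bigr)t_\Bi=\nabla(x_1t_{i_1})\cdots\nabla(x_mt_{i_m})(1\otimes v).
\]
Evaluate the factors from right to left, using the one-letter case and right $\CH$-linearity. The result is $(L_{i_1}\cdots L_{i_m}(x\otimes v))t_\Bi$.
\end{proof}

\subsection{}
The subalgebra $\BC_q[G/N^-]$ is spanned by the elements $\Phi_{v^*\otimes v_\lambda}$.

\begin{corollary}\label{cor:mult}
For $\varphi=\Phi_{v^*\otimes v_\lambda}$ and a weight vector $x\in\CB(\Bi)$,
\[
\varphi\cdot x=q^{(w_\Bi\lambda,\wt x)}(\varphi\cdot1)\,x .
\]
\end{corollary}
\begin{proof}
We have $xt_\Bi=t_\Bi y$ with $y=T_\Bi^{-1}x\in\CB_{<0}$. Since the $f_j$ kill $v_\lambda$, we get $\nabla(y)(1\otimes v_\lambda)=q^{(\lambda,\wt y)}y\otimes v_\lambda$. Now apply $\nabla(t_\Bi)$.
\end{proof}

\begin{remark}
Let $\Gg$ be of finite type, $\Bi$ a reduced word of $w_0$, and $w_0\lambda$ the $i$-th fundamental weight. Choose the weight vector $v^*$ with $\langle v^*,\dT_\Bi v_\lambda\rangle=1$. Set $\sigma=\Phi_{v^*\otimes v_\lambda}$ and $\sigma'=\Phi_{v^*e_i\otimes v_\lambda}$. Then $\sigma\cdot1=1$ and $\sigma'\cdot1=(q_i-q_i^{-1})z_{i,0}$. So $\sigma'\sigma^{-1}$ acts as multiplication by $(q_i-q_i^{-1})z_{i,0}$. In our normalization this is \cite[Conjecture 1]{KOY}, proved in \cite{T,Sa}.
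\end{remark}

The product on $\CF_\Bi$ can be described without reference to $\CB$. Write $\Bi=(\Bi',\Bi'')$ with $\Bi'$ of length $r$. For $\varphi=\Phi_{v^*\otimes v_\lambda}$ define an operator on $\CF_\Bi=\CF_{\Bi'}\otimes\CF_{\Bi''}$ by
\[
\varphi^{[r]}(x\otimes y)=q^{-(w_{\Bi'}\lambda,\wt x)}(\varphi\cdot x)\otimes y ,
\]
where $p_{\Bi'}(\Bn)$ has weight $\sum_sn_s\beta_{\Bi,s}$.

\begin{proposition}\label{prop:product}
The product of $\CB(\Bi)$ is the only associative product on $\CF_\Bi$ with unit $p_\Bi(\Bo)$ for which all $\varphi^{[r]}$ are left multiplications.
\end{proposition}
\begin{proof}
For any $\varphi\in\BC_q[G]$ let $\psi_r(\varphi)$ denote $\varphi\cdot1$ computed in $\CB(i_1,\dots,i_r)$. By Corollary \ref{cor:mult}, $\varphi^{[r]}$ is left multiplication by $\psi_r(\varphi)$.

Let $R$ be an operator commuting with all $\varphi^{[r]}$. We show by induction on $r$ that $R$ commutes with left multiplication by $z_{\Bi,r}$. Set $i=i_r$, and let $-\lambda$ be the $i$-th fundamental weight. As $B_{(i_1,\dots,i_{r-1})}$ is invertible, there is $\varphi=\Phi_{v^*\otimes v_\lambda}$ with $\psi_{r-1}(\varphi)\ne0$. By \eqref{eq:matrix},
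\[
\psi_r(\varphi)=\psi_{r-1}(\Phi_{v^*\otimes e_iv_\lambda})+(q_i-q_i^{-1})\psi_{r-1}(\varphi)z_{\Bi,r}.
\]
Left multiplication by any value of $\psi_{r-1}$ commutes with $R$ by induction. Since $\CB$ is a domain, the claim follows.

Thus $R(x)=xR(1)$ for all $x$. If $*$ is a second product as in the statement, take $R(x)=x*y$. We obtain $x*y=xy$.
\end{proof}

\section{Intertwiners}
\subsection{}
For a linear map $J:\CF_\Bi\to\CF_\Bj$ write $Jp_\Bi(\Bn)=\sum_{\Bn'}J_{\Bn',\Bn}\,p_\Bj(\Bn')$. The rows of this matrix are indexed by $\Bn'$.

\begin{theorem}\label{thm:main}
For arbitrary words $\Bi$, $\Bj$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Bi\sim\Bj$.
\item[(b)] There is an isometric isomorphism $\CF_\Bi\to\CF_\Bj$ of $\BC_q[G]$-modules.
\item[(c)] There is a homomorphism $\CF_\Bi\to\CF_\Bj$ of $\BC_q[G]$-modules whose matrix has a non-zero row with only finitely many non-zero entries.
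\item[(d)] There is a multiplicative isomorphism $J:\CF_\Bi\to\CF_\Bj$ of $\BC_q[G]$-modules.
\end{itemize}
If they hold, the map $J$ in {\rm(d)} is unique and isometric, and its matrix is given by
\[
z_\Bi(\Bn)=\sum_{\Bn'}J_{\Bn',\Bn}\,z_\Bj(\Bn').
\]
\end{theorem}

If $\Bi\sim\Bj$, the identity map of $\CB(\Bi)=\CB(\Bj)$ is $\BC_q[G]$-linear by Theorem \ref{thm:action}. It is isometric, since by Proposition \ref{prop:PBW} the form of $\CF_\Bi$ is obtained from $(\iota x,\iota y)$ by $q\mapsto q^{-1}$. So (a) implies (b) and (d). The rows of an isometric isomorphism are, up to non-zero factors in each entry, the columns of its inverse. So (b) implies (c). The remaining assertions are proved in the next two subsections.

\subsection{}
We show that (c) implies (a).

\begin{lemma}\label{lem:inner}
Let $g\in\Br$. If $U\cap U\dT_g\ne0$ as spaces of operators on $\CO$, then $T_g\CB_{<0}=\CB_{<0}$.
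\end{lemma}
\begin{proof}
Since $U\dT_g=\dT_gU$, the space $N=U\cap U\dT_g$ is an ideal of $U$. By \eqref{eq:DT} and integrability, $U\dT_g$ is stable under $(\id\otimes\varphi)\Delta$ for every $\varphi\in\BC_q[G]$. Hence $\Delta(N)\subset N\otimes U$. For $0\ne x\in N$ we get, in Sweedler's notation,
\[
1\otimes x=\sum x_{(0)}S(x_{(1)})\otimes x_{(2)}\in N\otimes U.
\]
So $1\in N$, that is, $\dT_g^{-1}\in U$. The same argument applies to $g^{-1}$. Thus $\dT_g$ is a unit of $U$, and $\dT_g(u_{j,p})\in\BF^\times u_{j,p}$ for all $j,p$.

By Lemma \ref{lem:degree}, $T_g(z_{j,p})$ has degree one. Its weight is non-zero, so it is a linear combination of generators. Their images $u_{l,p'}$ under $\rho$ are linearly independent. Hence $T_g(z_{j,p})\in\BF^\times z_{j,p}$.
\end{proof}

Let $p^*_\Bi(\Bn)$ be the coordinate functions on $\CF_\Bi$. For $x\in\CF_\Bi$, the functional $\varphi\mapsto\langle p_\Bi^*(\Bn),\varphi\cdot x\rangle$ is the pairing with an element of $U\dT_\Bi$. For one letter this follows from Theorem \ref{thm:action}, because the coefficient of a fixed power of $z_{i,0}$ in $\nabla(x)\Theta_i$ is a finite sum. For a word and a pure tensor $x$, the element is the product of those for its letters.

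Now let $J$ be as in (c). For some $\Bn'$, the function $p_\Bj^*(\Bn')\circ J$ is a non-zero finite linear combination of the $p_\Bi^*(\Bn)$. Choose $x$ on which it does not vanish. The functional
\[
\varphi\mapsto\langle p_\Bj^*(\Bn'),J(\varphi\cdot x)\rangle=\langle p_\Bj^*(\Bn'),\varphi\cdot Jx\rangle
\]
is a non-zero element of $\dT_\Bi U\cap\dT_\Bj U$. Lemma \ref{lem:inner} with $g=t_\Bi^{-1}t_\Bj$ gives $T_\Bi\CB_{<0}=T_\Bj\CB_{<0}$. By Lemma \ref{lem:initial} we conclude that $\Bi\sim\Bj$.

\subsection{}
For a weight vector $x\in\CB_{\geqq0}$ set $\partial_ix=(q_i-q_i^{-1})[z_{i,-1},x]_q$. Then
\[
\partial_iz_{j,p}=\delta_{ij}\delta_{p0},\qquad
\partial_i(xy)=\partial_i(x)y+q^{-(\alpha_i,\wt x)}x\partial_i(y).
\]
The map $\partial_i$ lowers the degree and preserves each $\CB(\Bi)$. For $x$ of weight $\mu$,
\begin{equation}\label{eq:first}
\nabla(x)=x\otimes k_{-\mu}+\sum_i\partial_ix\otimes u_{i,0}k_{\alpha_i-\mu}+\cdots,
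\end{equation}
where the second factors of the omitted terms have weights of height at least two.

\begin{lemma}\label{lem:crit}
The letter $i$ is an initial letter of $\Bi$ if and only if
\begin{equation}\label{eq:crit}
\bigl((q_i-q_i^{-1})^{-1}\partial_i\otimes k_i^{-1}+\id\otimes u_{i,-1}\bigr)\bigl(B_\Bi(1\otimes v)\bigr)=0
\end{equation}
for all $V\in\CO$ and $v\in V$.
\end{lemma}
\begin{proof}
Set $y=T_\Bi^{-1}(z_{i,-1})\in\CB_{<0}$ and $\nu=\wt y$. For a weight vector $v$, the total weight of $B_\Bi(1\otimes v)$ is $w_\Bi(\wt v)$. Hence the left side of \eqref{eq:crit} is
\[
\nabla(z_{i,-1})B_\Bi(1\otimes v)-B_\Bi(z_{i,-1}\otimes k_\nu v).
\]
Multiplied on the right by $t_\Bi$, this becomes $\nabla(t_\Bi)(\nabla(y)-y\otimes k_\nu)(1\otimes v)$. So \eqref{eq:crit} is equivalent to $\nabla(y)=y\otimes k_\nu$.

This equation holds if $y\in\CB_{\leqq-2}$. Conversely, write $y=\sum_sy'_sy''_s$ with $y'_s\in\CB[-1]$ and linearly independent weight vectors $y''_s\in\CB_{\leqq-2}$. Applying the augmentation of $\CB[-1]$ in the first factor of $\nabla(y)$ gives $\sum_sy''_s\otimes\rho(y'_s)k_{\wt y''_s}$. This lies in $\CB\otimes U^0$ only if all $y'_s$ are scalars.

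Finally, by the shift, $y\in\CB_{\leqq-2}$ is equivalent to $z_{i,0}\in T_\Bi\CB_{<0}$. Now apply Lemma \ref{lem:initial}.
\end{proof}

Let $J:\CB(\Bi)\to\CB(\Bj)$ be as in (d). We prove by induction on the length of $\Bi$ that $\Bi\sim\Bj$ and $J=\id$. This is clear for the empty word.

By Theorem \ref{thm:action} and the invertibility of $B_\Bi$, we have $\nabla(\CB(\Bi))\subset\CB(\Bi)\otimes U$. The linearity of $J$ means
\[
(J\otimes\id)\bigl(\nabla(x)B_\Bi(1\otimes v)\bigr)=\nabla(Jx)B_\Bj(1\otimes v).
\]
For $x=1$ this says that $J\otimes\id$ sends $B_\Bi(1\otimes v)$ to $B_\Bj(1\otimes v)$. Since $J$ is multiplicative and $B_\Bj$ is invertible, it follows that $(J\otimes\id)\nabla=\nabla J$. By \eqref{eq:first}, $J$ preserves weights and commutes with all $\partial_i$. By Lemma \ref{lem:crit}, the two words have the same initial letters. After braid moves we may therefore assume $\Bi=(i,\Bi')$ and $\Bj=(i,\Bj')$.

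Set $z=z_{i,0}$. We have $\CB(\Bi)=\bigoplus_nz^nT_i\CB(\Bi')$. For $x\in\CB_{\geqq0}$ we have $[z_{i,-2},x]_q=0$, and hence $\partial_iT_ix=0$. It follows that $T_i\CB(\Bi')$ is exactly the kernel of $\partial_i$ on $\CB(\Bi)$, and likewise for $\Bj$. So $J'=T_i^{-1}JT_i$ is an algebra isomorphism $\CB(\Bi')\to\CB(\Bj')$. Moreover
\[
Jz=z+T_iy
\]
for some $y\in\CB(\Bj')$ of weight $-\alpha_i$.

The operator $[z_{i,-1},\,\cdot\,]_q$ is locally nilpotent on $\CB(\Bi')$, and $J'$ carries it to $[z_{i,-1}+y,\,\cdot\,]_q$. If $y\ne0$, the $n$-th power of the latter sends $y$ to
\[
\prod_{s=1}^n(1-q_i^{2s})\,y^{n+1}+(\text{terms of lower degree}),
\]
which is never zero. Hence $y=0$.

Thus $J=\id\otimes J'$ on $\CF_i\otimes\CF_{\Bi'}$. Cancelling the invertible operator $L_i$ in the intertwining relation, we see that $J'$ is $\BC_q[G]$-linear. By induction $\Bi'\sim\Bj'$ and $J'=\id$. This proves Theorem \ref{thm:main}.

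\subsection{}
For some non-reduced words the intertwiner can be computed inside $U$. Set
\[
u_\Bi(\Bn)=\Bigl(\prod_r\kappa_{i_r}(n_r)\Bigr)\rho(z_{\Bi,1})^{n_1}\cdots\rho(z_{\Bi,m})^{n_m}.
\]
Here $\rho(z_{\Bi,r})=\dT_{i_1}\cdots\dT_{i_{r-1}}(q_{i_r}k_{i_r}^{-1}e_{i_r})$.

\begin{corollary}\label{cor:distinct}
Assume that the roots $\beta_{\Bj,r}$ are pairwise distinct. A homomorphism $J:\CF_\Bi\to\CF_\Bj$ with $J_{\Bo,\Bn}=\delta_{\Bo\Bn}$ exists if and only if $\Bi\sim\Bj$. It is then unique, and is determined by
\[
u_\Bi(\Bn)=\sum_{\Bn'}J_{\Bn',\Bn}\,u_\Bj(\Bn').
\]
\end{corollary}
\begin{proof}
The map in Theorem \ref{thm:main}(d) is isometric and fixes $1$, so it has the required row. Conversely, such a row gives $\Bi\sim\Bj$ by (c). Setting $z_{i,0}=0$ in the one-letter case of Theorem \ref{thm:action} and multiplying over the letters, we get
\[
\langle p^*_\Bi(\Bo),\varphi\cdot p_\Bi(\Bn)\rangle=\langle\varphi,u_\Bi(\Bn)\dT_\Bi\rangle .
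\]
This proves the displayed relation for any such $J$. At $q=1$ the elements $\rho(z_{\Bj,r})$ specialize to non-zero root vectors of $\Gg$ for distinct roots. By the classical PBW theorem the $u_\Bj(\Bn')$ are linearly independent, so the relation determines $J$.
\end{proof}

\begin{remark}
The assumption means that the gallery of $\Bj$ crosses each wall at most twice. It holds for every concatenation of two reduced words. For reduced words, applying $S^{-1}$ to the relation gives \cite[Theorem 7.4]{T}, up to the normalization of the monomials, because $u_{i,0}=-q_iS(e_i)$.
\end{remark}

\section{Free modules}
\subsection{}
We now show that an abstract isomorphism $\CF_\Bi\cong\CF_\Bj$ neither determines the braid nor is unique up to a scalar.

\begin{theorem}\label{thm:free}
\begin{itemize}
\item[(i)] The $\BC_q[SL_2]$-module $\CF^{\otimes m}$ is free if and only if $m\geqq4$.
\item[(ii)] Let $\Gg$ be finite-dimensional and simple, and let $\CF_{w_0}$ be the module of a reduced word of $w_0$. Then $\CF_{w_0}^{\otimes m}$ is a free $\BC_q[G]$-module for $m\geqq4$.
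\end{itemize}
These free modules have countably infinite rank. In particular $\CF_i^{\otimes4}\cong\CF_i^{\otimes5}$ for every $\Gg$ and $i$.
\end{theorem}

In this section $\Gg$ is finite-dimensional and simple, $P$ is its usual weight lattice, and $A=\BC_q[G]$. This is a noetherian domain of finite global dimension and finite Gelfand-Kirillov dimension (see \cite{J,GZ}). It is a Hopf algebra with bijective antipode, so $A\otimes X$ and $X\otimes A$ are free of rank $\dim X$ for every module $X$. Hence tensoring with any module preserves freeness and does not raise the projective dimension $\pd$. It suffices to treat $m=4$, and also $m=3$ in (i).

\subsection{}
Let $A=\BC_q[SL_2]$ and $A'=A[a^{-1}]=\bigcup_nAa^{-n}$. The monomials $a^ib^jc^l$ $(i\in\BZ,\ j,l\geqq0)$ form a basis of $A'$, and $d=a^{-1}(1+qbc)$. The $A$-module $A'$ is flat with $\pd A'\leqq1$. Let $C=\BF[\chi^{\pm1}]$ be the quotient of $A$ given by $a\mapsto\chi$, $d\mapsto\chi^{-1}$ and $b,c\mapsto0$.

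\begin{lemma}\label{lem:sl2}
\begin{itemize}
\item[(i)] $A/Aa\cong\CF\otimes C$. Its submodules are the $\CF\otimes\mathfrak a$ for ideals $\mathfrak a$ of $C$.
\item[(ii)] $\CF^{\otimes2}\otimes C\cong A'$, with $\chi$ acting as right multiplication by $-q^{-1}a$.
\item[(iii)] $\CF^{\otimes3}$ is isomorphic to a module $M$ with $A\subset M\subset A'$, and is not free.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The element $bc$ acts on the generator of $A/Aa$ by $-q$. So this module is spanned by the classes of $d^nb^j$ and $d^nc^{j+1}$. Applied to $p(0)\otimes1$ these give a basis of $\CF\otimes C$. The eigenspaces of $bc$ are the spaces $p(n)\otimes C$. Hence a submodule has the form $\bigoplus_np(n)\otimes\mathfrak a_n$. The actions of $b,c$ show that the $\mathfrak a_n$ are ideals, and those of $a,d$ show that they are equal.

(ii) Filter by $n_1+n_2$. The leading terms of $a,b,c$ are $b\otimes c\otimes\chi$, $b\otimes d\otimes\chi^{-1}$ and $d\otimes c\otimes\chi$. So $a$ acts bijectively, and the $a^ib^jc^l$ applied to $p(0)\otimes p(0)\otimes1$ give a basis. On this vector $a$ acts as $-q\chi$.

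(iii) Filter by $n_1+n_3$. The leading terms of $a,b,c$ are $b\otimes d\otimes c$, $b\otimes d\otimes d$ and $d\otimes d\otimes c$. So $a$ is injective, and the leading term of $a^ib^jc^l\,p(0)^{\otimes3}$ is a non-zero multiple of $p(l)\otimes p(i+j+l)\otimes p(j)$. After inverting $a$ these vectors, with $i\in\BZ$, form a basis. This gives $A\subset M\subset A'$.

If $M$ were free, it would have rank one, and its generator would be a unit of $A'$. Thus $M=Aa^{-n}$ for some $n$. Filter $A'$ by $j+l$. The leading terms of elements of $Aa^{-n}$ involve only monomials with $i+\min(j,l)\geqq-n$. But the leading term of $p(l)\otimes p(0)\otimes p(0)$ is a multiple of $a^{-l}c^l$. This is a contradiction for $l>n$.
\end{proof}

We prove Theorem \ref{thm:free}(i). If $X$ is a submodule of $A/Aa$, then $\CF\otimes X$ is $0$ or $A'$ by Lemma \ref{lem:sl2}, and so is flat. If $X$ is a quotient of $A/Aa$, then $\CF\otimes X$ is $A'$ or $A'/A'h(a)$, where $h$ is a polynomial with $h(0)\ne0$. Right multiplication by $a$ is locally nilpotent on $A'/A$, so that by $h(a)$ is bijective. Hence $A'/A'h(a)\cong A/Ah(a)$, and in both cases $\pd(\CF\otimes X)\leqq1$.

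The chain $Aa^{-n}$ has successive quotients $A/Aa$. Using the chains it induces on $M/A$ and on $A'/M$, we conclude that
\begin{equation}\label{eq:pd}
\CF\otimes(M/A)\ \text{is flat},\qquad \pd\bigl(\CF\otimes(A'/M)\bigr)\leqq1 .
\end{equation}

Next, $\CF\otimes A'$ is the union of the free modules $E_n=\CF\otimes Aa^{-n}$, and the quotients $E_{n+1}/E_n$ are flat. It has countable dimension. So it is also the union of a chain $X_1\subset X_2\subset\cdots$, where $X_s$ is a finitely generated direct summand of $E_{n_s}$ and $n_1<n_2<\cdots$. Each $X_{s+1}/X_s$ is a direct summand of the flat module $E_{n_{s+1}}/X_s$. Being finitely presented and flat, it is projective. Hence $\CF\otimes A'$ is projective.

By \eqref{eq:pd}, $E=\CF\otimes M\cong\CF^{\otimes4}$ is projective. It contains the free module $\CF\otimes A$ of infinite rank with flat quotient. So for every proper ideal $\mathfrak b$ of $A$, the module $E/\mathfrak bE$ contains a free $A/\mathfrak b$-module of infinite rank, and is not finitely generated. By a theorem of Bass \cite[Theorem 3.1]{B}, a countably generated projective module over a noetherian ring with this property is free. This proves (i).

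\subsection{}
The reduction of (ii) to rank one is modelled on the proof of the factorization $G=N^+N^-N^+N^-$ in \cite{VSS}. Let $N$ be the global dimension of $A$.

\begin{lemma}\label{lem:tf}
If $X$ is a torsion-free $A$-module of countable dimension, then $X^{\otimes(N+1)}$ is projective.
\end{lemma}
\begin{proof}
A finitely generated torsion-free module embeds in a free module. Tensoring with it on either side therefore lowers any positive projective dimension. So a tensor product having $N$ such factors is projective. Write $X$ as the union of a chain of finitely generated submodules, and enlarge one tensor factor at a time. This gives an exhaustive chain in $X^{\otimes(N+1)}$ with projective successive quotients.
\end{proof}

Set $E=\CF_{w_0}^{\otimes4}$, and let $A_i=\BC_{q_i}[SL_2]$, regarded as an $A$-module. The positive braid of $w_0$ is left divisible by every $t_i$, and conjugation by it permutes the generators. Its fourth power is therefore left divisible by $t_i^4$. Hence $E\cong\CF_i^{\otimes4}\otimes E'$ for some $E'$, and (i) gives
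\begin{equation}\label{eq:absorb}
A_i\otimes E\cong E\qquad(i\in I).
\end{equation}

For a word $\Bi$ consider the algebra homomorphism $A\to X=A_{i_1}\otimes\cdots\otimes A_{i_m}$ given by the coproduct. Since $X$ is a domain, the kernel is prime. The kernels decrease when letters are added. Their intersection is zero, because an element of $A$ is determined by its values on products of the $e_i$, $f_i$, $k_i^{\pm1}$. Chains of prime ideals of $A$ have length bounded by its Gelfand-Kirillov dimension. So the kernel is zero for some word. Then $X$ is a torsion-free module containing $A$.

By \eqref{eq:absorb} and Lemma \ref{lem:tf}, $E\cong X^{\otimes(N+1)}\otimes E$ is projective. Hence the sequence
\[
0\to A\otimes E\to X\otimes E\to(X/A)\otimes E\to0
\]
splits. So the countably generated projective module $E\cong X\otimes E$ has a free direct summand of infinite rank. By Eilenberg's swindle it is free. This proves Theorem \ref{thm:free}.

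\section{Comments}
\subsection{}
Theorem \ref{thm:main} classifies the modules $\CF_\Bi$ up to isometric isomorphism. We have not classified them up to abstract isomorphism. Theorem \ref{thm:free} shows that this is a strictly coarser relation. We also do not know whether an isometric isomorphism is unique up to sign for every word.

\subsection{}
Throughout, $q$ is an indeterminate and the tensor products are algebraic. We make no assertion about roots of unity or about Hilbert space completions.

\begin{thebibliography}{99}
\bibitem{B} H. Bass, Big projective modules are free, Illinois J. Math. 7 (1963), 24--31.
\bibitem{GZ} K. R. Goodearl, J. J. Zhang, Homological properties of quantized coordinate rings of semisimple groups, Proc. London Math. Soc. 94 (2007), 647--671.
\bibitem{HL} D. Hernandez, B. Leclerc, Quantum Grothendieck rings and derived Hall algebras, J. Reine Angew. Math. 701 (2015), 77--126.
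\bibitem{J} A. Joseph, Quantum groups and their primitive ideals, Springer, 1995.
\bibitem{K1} M. Kashiwara, M. Kim, S.-j. Oh, E. Park, Global bases for bosonic extensions of quantum unipotent coordinate rings, arXiv:2406.13160.
\bibitem{K2} M. Kashiwara, M. Kim, S.-j. Oh, E. Park, Braid symmetries on bosonic extensions, arXiv:2408.07312.
\bibitem{K3} M. Kashiwara, M. Kim, S.-j. Oh, E. Park, Faithful action of braid group on bosonic extensions, arXiv:2512.03425.
\bibitem{KR} A. N. Kirillov, N. Reshetikhin, $q$-Weyl group and a multiplicative formula for universal $R$-matrices, Comm. Math. Phys. 134 (1990), 421--431.
\bibitem{Kr} D. Krammer, Braid groups are linear, Ann. of Math. 155 (2002), 131--156.
\bibitem{KOY} A. Kuniba, M. Okado, Y. Yamada, A common structure in PBW bases of the nilpotent subalgebra of $U_q(\mathfrak g)$ and quantized algebra of functions, SIGMA 9 (2013), 049.
\bibitem{LS} S. Z. Levendorskii, Ya. S. Soibelman, Some applications of the quantum Weyl groups, J. Geom. Phys. 7 (1990), 241--254.
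\bibitem{L} G. Lusztig, Introduction to quantum groups, Birkh\"auser, 1993.
\bibitem{OP} S.-j. Oh, E. Park, PBW theory for bosonic extensions of quantum groups, arXiv:2401.04878.
\bibitem{O} H. Oya, Representations of quantized function algebras and the transition matrices from canonical bases to PBW bases, arXiv:1501.01416.
\bibitem{Sa} Y. Saito, Quantized coordinate rings, PBW-type bases and $q$-boson algebras, arXiv:1411.7824.
\bibitem{S} Ya. S. Soibelman, The algebra of functions on a compact quantum group and its representations, Leningrad Math. J. 2 (1991), 161--178.
\bibitem{T} T. Tanisaki, Modules over quantized coordinate algebras and PBW-bases, J. Math. Soc. Japan 69 (2017), 1105--1156; arXiv:1409.7973.
\bibitem{VS} L. L. Vaksman, Ya. S. Soibelman, Algebra of functions on the quantum group $SU(2)$, Funct. Anal. Appl. 22 (1988), 170--181.
\bibitem{VSS} N. A. Vavilov, A. V. Smolensky, B. Sury, Unitriangular factorizations of Chevalley groups, J. Math. Sci. 183 (2012), 584--599.
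\end{thebibliography}
\end{document}
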